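\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mext}{M_{\rm ext}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Mass and Entropy of Dyonic Black Holes\\ at Arbitrary Dilaton Coupling}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We consider dyonic black holes in four-dimensional Einstein-Maxwell-Dilaton theory with an arbitrary coupling $a\ge0$. Geng, Giant, L\"u and Pope showed that Rasheed's formula for the extremal mass is only approximate. We prove that no formula in finite terms can replace it: unless $a=0$, $1$ or $\sqrt3$, the mass and the charges obey no relation, explicit or implicit, built from algebraic functions, exponentials and quadratures. We then find the greatest lower bound for the mass at fixed charges, over regular maximal initial data with no symmetry assumed. It is the mass of the static extremal dyon when $a\le1$, and it is $(|Q|+|P|)/\sqrt{1+a^2}$ when $a\ge1$. This is strictly larger than the known Bogomolny bound whenever $aQP\ne0$. Finally, we prove that the entropy of the static black holes, extremal or not, is super-additive if and only if $a\le1$. In that range even its square root is super-additive.

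\tableofcontents

\section{Introduction}

Einstein-Maxwell-Dilaton (EMD) theory is the simplest setting in which charged black holes interact through a massless scalar. We write its Lagrangian as
\be
{\cal L}=\sqrt{-g}\,\Big(R-2(\partial\phi)^2-e^{-2a\phi}F^2\Big)\,,\qquad a\ge0\,.
\ee
Static black holes with only an electric charge $Q$, or only a magnetic charge $P$, are known for every $a$. The general dyon is known for three values \cite{gibmae,gibwil}, and for positive charges the extremal masses are then
\begin{align}
a=0:&\qquad \Mext=\sqrt{Q^2+P^2}\,,\nonumber\\
a=1:&\qquad \Mext=(Q+P)/\sqrt2\,,\nonumber\\
a=\sqrt3:&\qquad \Mext=\tfrac12\big(Q^{2/3}+P^{2/3}\big)^{3/2}\,.\label{known}
\end{align}

Rasheed \cite{rasheed} proposed a formula that interpolates between these. Geng, Giant, L\"u and Pope \cite{gglp}, whose charges are half of ours, disproved it by expanding around $Q=P$. They gave better approximations and left open whether an exact relation exists. Cremonini, Cveti\v c, Pope and Saha \cite{ccps} then reduced the problem to a first-order differential equation, which they remarked does not appear to be explicitly solvable. They later extended it to two Maxwell fields \cite{ccps2}. Zhou \cite{zhou} proved that the equation has a unique positive solution. He also proved, as argued in \cite{ccps}, that extremal dyons with different charge ratios attract for $a<1$ and repel for $a>1$.

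Our first result answers the question left open in \cite{gglp}. A function is called Liouvillian if it is obtained from rational functions by finitely many algebraic operations, exponentiations and indefinite integrations. All elementary functions are Liouvillian, including powers with irrational exponents.
\begin{quote}
{\bf (I)} {\it If $a\ne0,1,\sqrt3$, there is no relation ${\cal R}(Q/\Mext,P/\Mext)=0$ with ${\cal R}$ a non-zero analytic Liouvillian function, even on a small interval of charge ratios.}
\end{quote}
Thus the list (\ref{known}) is complete. We also give an algebraic inequality that holds for all couplings and reduces to the exact relation at $a=1$ and $a=\sqrt3$.

Next we ask whether the extremal dyon is the lightest object with its charges. Among static spherical black holes, this follows from the fake superpotential method \cite{cerdal,hhrr}. Without symmetry, the best bound known to us for general $a$ is
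\be
M\ge\frac{\sqrt{Q^2+P^2}}{\sqrt{1+a^2}}\,,\label{oldbound}
\ee
due to Gibbons, Kastor, London, Townsend and Traschen \cite{gkltt} (see also \cite{nozawa}). The static dyons do not saturate it when $a>0$. We find the optimal bound for regular maximal initial data, which are defined in section 5.
\begin{quote}
{\bf (II)} {\it The ADM mass of such data satisfies
\be
M\ge\begin{cases}\Mext(Q,P)\,,& a\le1\,,\\[3pt] (|Q|+|P|)/\sqrt{1+a^2}\,,& a\ge1\,,\end{cases}\label{newbound}
\ee
and the right-hand side cannot be increased for any $a$, $Q$ and $P$.}
\end{quote}
At $a=1$ this has the form of the supersymmetry bound of \cite{klopv}, where the two charges belong to different vector fields.

The other subject of \cite{gglp} was super-additivity of the entropy $S(M,Q,P)$. It was known to hold for $a=0$ and $a=1$, and to fail for $a=\sqrt3$ \cite{cglp}. Numerical counter-examples for $a^2=6$ and $10$ were given in \cite{gglp}. The general question involves the non-extremal dyons, which are not known explicitly. Differential equations for their thermodynamic functions were obtained in \cite{lyl,yll}, assuming a weak no-hair property. We prove that these black holes exist and are unique in the static spherical class, and we establish the following.
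\begin{quote}
{\bf (III)} {\it If $a\le1$, any two static spherical black holes, with charges of any sign, satisfy
\be
\sqrt{S(M_1+M_2,Q_1+Q_2,P_1+P_2)}\ge\sqrt{S_1}+\sqrt{S_2}\,,\label{super}
\ee
where $S_i=S(M_i,Q_i,P_i)$. In particular $S$ is super-additive. For every $a>1$, super-additivity of $S$ fails.}
\end{quote}

Section 2 gives the equations of motion, and section 3 collects the known solutions that we use. Results (I), (II) and (III) are proved in sections 4, 5 and 6, which can be read independently. We conclude in section 7. Appendix A establishes some properties of the non-extremal solutions, and appendix B constructs initial data that approach the bound for $a>1$.

\section{The static equations of motion}

We use the standard form \cite{fgk} of a static, spherically symmetric solution,
\begin{align}
ds^2&=-e^{2U}dt^2+e^{-2U}\Big(\frac{c^4\,d\tau^2}{\sinh^4c\tau}+\frac{c^2\,d\Omega^2}{\sinh^2c\tau}\Big)\,,\nonumber\\
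F&=Q\,e^{2U+2a\phi}\,dt\wedge d\tau+P\,\Omega_{(2)}\,.
\end{align}
Spatial infinity is at $\tau=0$, where $U=\phi=0$, and the horizon is at $\tau=\infty$. The constant $c\ge0$ vanishes in the extremal limit. With
\be
\rho_1=Q^2e^{2U+2a\phi}\,,\qquad \rho_2=P^2e^{2U-2a\phi}\,,\qquad \rho=\rho_1+\rho_2\,,
\ee
the field equations are
\be
\ddot U=\rho\,,\qquad \ddot\phi=a(\rho_1-\rho_2)\,,\label{eom}
\ee
together with the constraint
\be
\dot U^2+\dot\phi^2=\rho+c^2\,.\label{cons}
\ee
The mass is $M=-\dot U(0)$, and the entropy is $S=\pi r_h^2$, where $r_h$ is the area radius of the horizon. For $c>0$, the condition for a regular horizon is that $\phi$ and $Y\equiv U+c\tau$ have finite limits. In that case
\be
r_h=2c\,e^{-Y(\infty)}\,.\label{rh}
\ee

When $a=0$, result (II) is the bound of \cite{gibhul}, and (III) follows from the concavity of $r_h=M+\sqrt{M^2-Q^2-P^2}$. We take $a>0$ from now on, and define $k>0$ as in \cite{gglp} by
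\be
a^2=\tfrac12k(k+1)\,.
\ee

\section{Known solutions}

\subsection{Single-charge and equal-charge black holes}

The electric black hole \cite{gibmae} has
\begin{gather}
ds^2=-H^{-\frac2{1+a^2}}\Big(1-\frac{2c}r\Big)dt^2+H^{\frac2{1+a^2}}\Big(\frac{dr^2}{1-2c/r}+r^2d\Omega^2\Big)\,,\nonumber\\
\phi=-\frac{a\log H}{1+a^2}\,,\qquad H=1+\frac{2c\sinh^2\delta}{r}\,,\qquad Q=\frac{c\sinh2\delta}{\sqrt{1+a^2}}\,.\label{single}
\end{gather}
Its mass is
\be
M=\frac{a^2c+\sqrt{c^2+(1+a^2)Q^2}}{1+a^2}\,.
\ee
At fixed $Q$, both $M$ and $r_h$ increase with $c$. Their limits as $c\to0$ are $\Mext=|Q|/\sqrt{1+a^2}$ and $r_h=0$. The magnetic solution follows by $Q\to P$ and $\phi\to-\phi$.

When $Q=P$ there is the Reissner-Nordstr\"om solution with $\phi=0$, for which $M-c=2P^2/r_h$. It is non-extremal when $r_h^2>2P^2$.

\subsection{Extremal dyons}

Let $Q,P>0$ and write $Q/P=e^{2ax_0}$. The extremal mass is \cite{ccps}
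\be
\Mext=\sqrt{2QP}\,f(x_0)\,,\qquad f^2+f'^2=\cosh2ax\,.\label{ode}
\ee
For other signs of the charges one uses $|Q|$ and $|P|$. By Theorem II.1 of \cite{zhou}, this equation has exactly one positive $C^2$ solution on the real line. It is analytic and even, with $f(0)=1$, $f''(0)=k$, and $f'>0$ for $x>0$. The black hole is given by the flow
\be
\dot U=-\sqrt{2QP}\,e^Uf(x)\,,\qquad \dot\phi=-\sqrt{2QP}\,e^Uf'(x)\,,\qquad x=x_0+\phi\,.\label{flow}
\ee
Along it $x$ tends monotonically to zero, and $e^{-U}/\tau\to r_h=\sqrt{2QP}$. The horizon is not smooth for generic $a$, but the surfaces of constant $t$ are always smooth and complete.

It is convenient to use the variables
\be
u=\frac{f'}{f}\,,\qquad v=a\tanh2ax\,.
\ee
Taking the logarithmic derivative of $f^2(1+u^2)=\cosh 2ax$, we find
\be
uu'=(1+u^2)(v-u)\,,\qquad v'=2(a^2-v^2)\,.\label{uv}
\ee
At $x=x_0$ these variables are related algebraically to the mass and charges:
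\be
1+u^2=\frac{Q^2+P^2}{\Mext^2}\,,\qquad v=a\,\frac{Q^2-P^2}{Q^2+P^2}\,.\label{uvM}
\ee

We also need the inequality that underlies the force theorem of \cite{zhou}, and we repeat its short proof. Let $\omega=(\arctan u)'=v/u-1$ and $\sigma=a/\cosh2ax$, so that $v^2+\sigma^2=a^2$ and $\sigma'=-2v\sigma$. From (\ref{uv}),
\be
v\omega'=2\sigma^2(1+\omega)-\omega\big[v^2+(1+\omega)^2\big]\,.
\ee
The right-hand side is positive at $\omega=0$. Since $\omega(0)=k$, it follows that $\omega$ stays positive, and so
\be
0<u<v<a\qquad\hbox{for }x>0\,.\label{urange}
\ee
Wherever $\omega=\sigma$ we have $v(\omega-\sigma)'=\sigma(a^2-1)$. If $a<1$ then $\omega(0)=k<a=\sigma(0)$, and hence $\omega<\sigma$ everywhere. If $a=1$ then $f=\cosh x$ and $\omega=\sigma$. Therefore
\be
f'^2+f''^2=(v^2+\omega^2)\cosh2ax\le a^2\cosh2ax\qquad\hbox{for }a\le1\,.\label{attract}
\ee

\section{The mass-charge relation}

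By (\ref{uv}), the extremal black holes lie on an integral curve of the polynomial vector field
\be
X=(1+u^2)(v-u)\,\partial_u+2u(a^2-v^2)\,\partial_v\,,
\ee
and $X=u\,d/dx$ along this curve. The curve passes analytically through the origin, which corresponds to $Q=P$. The origin is a saddle point of $X$, with eigenvalues $k$ and $-(k+1)$. We first decide when the curve can be algebraic, and then turn to general Liouvillian relations.

\subsection{Algebraic relations}

We shall show that {\it an invariant algebraic curve of $X$ can pass through the origin only if $k=1$ or $k=2$}. An irreducible curve of this kind is the zero set of an irreducible complex polynomial $G(u,v)$ with
\be
XG=\Lambda G\,,\qquad G(0,0)=0\,,\label{darboux}
\ee
where $\Lambda$ is a polynomial of degree at most two. We follow the classical method of examining (\ref{darboux}) at the zeros of $X$ (see, for example, \cite{mns}).

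We use one standard local fact \cite{ilyak}. Suppose that the eigenvalues at a zero of a planar analytic vector field are non-zero, and that their ratio is not a positive real number. Then exactly two invariant analytic branches pass through that point, and they are smooth and tangent to the eigendirections.

Since $G$ is irreducible and vanishes at the origin, it does not vanish identically on any line that misses the origin. Consider first the invariant lines $u=\pm i$, on which (\ref{darboux}) reads
\be
\pm2i(a^2-v^2)\,\partial_vG=\Lambda G\,.
\ee
Comparing orders of vanishing, we see that $G(\pm i,v)$ can be zero only where $v^2=a^2$. At those four points the eigenvalues of $X$ are $2u(v-u)$ and $-4uv$, whose ratio is not real. The only invariant branches there are thus the lines $u=\pm i$ and $v=\pm a$, and so $G$ cannot vanish there either. Hence the polynomials $G(\pm i,v)$ are non-zero constants, and $\Lambda$ vanishes on both lines. This means that
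\be
\Lambda=-n(1+u^2)
\ee
for some constant $n$. On the invariant line $v=a$ we now have $(u-a)\partial_uG=nG$, and so
\be
G(u,a)=C(u-a)^n\,,\qquad C\ne0\,.\label{online}
\ee
In particular $n$ is a non-negative integer.

The highest power of $u$ in (\ref{darboux}) shows that $G$ has degree $n$ in $u$. If $h(u)v^m$ is the term of $G$ with the highest power of $v$, the coefficient of $v^{m+1}$ gives $(1+u^2)h'=2muh$. Thus $h$ is proportional to $(1+u^2)^m$. We cannot have $m=0$, since (\ref{online}) would then give $G(0,0)\ne0$. Therefore
\be
2\le2m\le n\,.\label{degrees}
\ee

At any zero of $X$, the lowest-order homogeneous part of $G$ is an eigenfunction of the linearized vector field, with eigenvalue equal to the value of $\Lambda$. Near the origin, $G=0$ consists of one or both of the invariant branches. Each occurs once, because $G$ is irreducible. The lowest-order part of $G$ is therefore one of the two linear eigenfunctions or their product, and so $-n$ equals $k$, $-(k+1)$ or $-1$. In view of (\ref{degrees}),
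\be
n=k+1\,.
\ee
It follows that $k$ and $a^2$ are positive integers.

Finally, consider the point $(a,a)$, where the eigenvalues of $X$ are $-(1+a^2)$ and $-4a^2$. If $G$ vanishes there to order $d$, there must be non-negative integers with $j_1+j_2=d$ and
\be
(n-j_1)(1+a^2)=4a^2j_2\,.
\ee
Since $a^2$ and $1+a^2$ are coprime, $a^2$ divides $n-j_1$. If $k\ge3$ we have $0\le n-j_1\le k+1<a^2$, which forces $j_1=n$, $j_2=0$ and $d=n$. But $G(a,v)$ is a non-zero polynomial of degree at most $m$, so $d\le m\le n/2$. This contradiction leaves only $k=1$ and $k=2$.

\subsection{Liouvillian relations}

Now let $k\ne1,2$, and suppose that a relation of the kind described in (I) exists. Away from $u=0$, equation (\ref{uvM}) is a locally invertible algebraic change of variables. Hence a non-zero Liouvillian function of $(u,v)$ vanishes on an arc of our integral curve.

Singer's theorem \cite{singer} states that if a solution of a planar polynomial system satisfies a Liouvillian relation, then either the solution lies on an algebraic curve, or the system has an integrating factor $\exp\int\Theta$, where $\Theta$ is a closed rational one-form.

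In the first case an irreducible polynomial $G$ vanishes on the arc. So does $XG$, and therefore $G$ divides $XG$. By analyticity in $x$, $G$ also vanishes at the origin. This was excluded in section 4.1.

In the second case we have
\be
\Theta(X)=-{\rm div}\,X\,.\label{intfac}
\ee
Every curve of poles of $\Theta$ is then invariant (compare \cite{christopher}). Otherwise, near a generic point of the curve, we could choose coordinates $(s,t)$ in which $X=\partial_s$ and the curve is $s=0$. Writing $\Theta=A\,ds+B\,dt$, equation (\ref{intfac}) would make $A$ holomorphic, and $\partial_sB=\partial_tA$ would then forbid a pole in $B$.

By section 4.1, no curve of poles passes through the origin. Thus $\Theta$ is regular there, and the left-hand side of (\ref{intfac}) vanishes there because $X$ does. However, ${\rm div}\,X=-1$ at the origin. This contradiction proves (I).

\subsection{An algebraic inequality}

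The two algebraic cases can be written together as $G_k=0$, where
\be
G_k(u,v)=(1+u^2)\,v-(k+1)\,u-\frac{k-1}{k+1}\,u^3\,.
\ee
For arbitrary $k$, direct differentiation gives
\be
XG_k=-\Big(k+1+\frac{5k-1}{k+1}\,u^2\Big)G_k+\frac{2(k-1)(k-2)}{(k+1)^2}\,u^3(a^2-u^2)\,.
\ee
Let $k\ne1,2$, and consider $Z=(k-1)(k-2)G_k$ along the extremal curve for $x>0$. By (\ref{urange}) we have $Z'>0$ at every zero of $Z$. Near $x=0$, where the bracket multiplying $G_k$ is positive, we also have $Z'>0$ wherever $Z<0$. Since $Z(0)=0$, it follows that $Z$ is positive for small $x>0$, and then for all $x>0$.

Now take $Q>P>0$, with $v$ given by (\ref{uvM}). We have $G_k(0,v)=v>0$ and $G_k(a,v)=(1+a^2)(v-a)<0$. Let $u_-\le u_+$ be the smallest and largest roots in $(0,a)$ of the cubic $G_k(\,\cdot\,,v)$. The sign of $G_k$ shows that $u<u_+$ if $k<1$ or $k>2$, and that $u>u_-$ if $1<k<2$. Hence
\begin{align}
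\Mext^2&>\frac{Q^2+P^2}{1+u_+^2}\qquad\hbox{for }a<1\hbox{ or }a>\sqrt3\,,\nonumber\\
\Mext^2&<\frac{Q^2+P^2}{1+u_-^2}\qquad\hbox{for }1<a<\sqrt3\,.\label{cubic}
\end{align}
These inequalities hold however large $Q/P$ is.

\section{The lower bound on the mass}

We now drop the assumptions of staticity and spherical symmetry. Let $(\Sigma,g)$ be a spacelike slice, let ${\cal B}$ be the magnetic field on it, and let ${\cal E}$ be $e^{-2a\phi}$ times the electric field. If the slice is maximal, meaning that its extrinsic curvature is traceless, the constraints imply
\be
\nabla\cdot{\cal E}=\nabla\cdot{\cal B}=0\,,\qquad
\tfrac12R_g\ge|\nabla\phi|^2+e^{2a\phi}|{\cal E}|^2+e^{-2a\phi}|{\cal B}|^2\,,\label{ham}
\ee
where $R_g$ is the scalar curvature of $g$. We use no other field equation.

We call the data {\it regular} if they are smooth and satisfy the following conditions. The manifold is oriented and complete, and its boundary, if any, is a compact minimal surface. It has an asymptotically flat end, where $g-\delta=O(r^{-s})$ for some $s>\frac12$, with the corresponding decay of four derivatives. In this end $R_g$ is integrable, $\phi\to0$, and ${\cal E}$ and ${\cal B}$ are $O(r^{-2})$, with fluxes $4\pi Q$ and $4\pi P$. Finally, $|\nabla\phi|(e^{a\phi}|{\cal E}|+e^{-a\phi}|{\cal B}|)$ is integrable on $\Sigma$.

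The last condition follows from (\ref{ham}) when the complement of the end is compact. It also holds for the extremal solutions (\ref{flow}), on which $\phi$ is monotonic and bounded. Any number of black holes is allowed, and so are rotation and radiation.

We rely on the positive mass theorem with charged matter \cite{gibhul,ghhp}, in the form given in Theorem 2.1 of \cite{crt}. With the extrinsic curvature and the magnetic field in that theorem set to zero, it says that a smooth vector field $W$ on such a manifold, with integrable divergence, satisfies
\be
\tfrac12R_g\ge|W|^2+2|\nabla\cdot W|\qquad\Longrightarrow\qquad M\ge\frac1{4\pi}\Big|\oint_\infty W\cdot dS\Big|\,.\label{gh}
\ee

\subsection{A family of bounds}

We apply (\ref{gh}) to the auxiliary field
\be
W=\alpha(\phi)\,{\cal E}+\beta(\phi)\,{\cal B}\,.
\ee
(Free functions of the scalars were used in a similar spirit, for theories with a scalar potential, in \cite{boucher}.) Suppose that $\alpha$ and $\beta$ are smooth, and that for all real $\phi$, $\xi$ and $\eta$,
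\be
(\alpha\xi+\beta\eta)^2+(\alpha'\xi+\beta'\eta)^2\le e^{2a\phi}\xi^2+e^{-2a\phi}\eta^2\,.\label{key}
\ee
We have $\nabla\cdot W=\nabla\phi\cdot(\alpha'{\cal E}+\beta'{\cal B})$, which is integrable by (\ref{key}) and regularity. Applying (\ref{key}) to each orthonormal component of ${\cal E}$ and ${\cal B}$, and then using (\ref{ham}), we get
\be
|W|^2+2|\nabla\cdot W|\le|W|^2+|\alpha'{\cal E}+\beta'{\cal B}|^2+|\nabla\phi|^2\le\tfrac12R_g\,.
\ee
Condition (\ref{key}) is preserved if we reverse the sign of $\alpha$ or of $\beta$. Every smooth solution of (\ref{key}) therefore gives the bound
\be
M\ge\alpha(0)\,|Q|+\beta(0)\,|P|\,.\label{family}
\ee

For example, $\alpha=e^{a\phi}/\sqrt{1+a^2}$ and $\beta=0$ give (\ref{newbound}) when $P=0$. This bound is approached by the black holes (\ref{single}) as $c\to0$. The case $Q=0$ is the same, so we may now assume $Q,P>0$.

\subsection{The case $a\le1$}

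We take $\alpha$ and $\beta$ to be the derivatives of $\Mext(Qe^{a\phi},Pe^{-a\phi})$ with respect to $Q$ and $P$. With $x=x_0+\phi$, they are
\be
\alpha=\frac{e^{-ax_0}}{\sqrt2}\Big(f(x)+\frac{f'(x)}a\Big)\,,\qquad
\beta=\frac{e^{ax_0}}{\sqrt2}\Big(f(x)-\frac{f'(x)}a\Big)\,.\label{ab1}
\ee
To test (\ref{key}), write $\xi=e^{ax_0}(s+t)/\sqrt2$ and $\eta=e^{-ax_0}(s-t)/\sqrt2$. The condition becomes
\be
\Big(sf+\frac{tf'}a\Big)^2+\Big(sf'+\frac{tf''}a\Big)^2\le(s^2+t^2)\cosh2ax+2st\sinh2ax\,.
\ee
The $s^2$ terms cancel by (\ref{ode}), and the $st$ terms cancel by its derivative. The inequality for the $t^2$ terms is exactly (\ref{attract}). Hence (\ref{family}) applies, and
\be
M\ge\sqrt{2QP}\,f(x_0)=\Mext(Q,P)\,.
\ee
Equality holds on the static slice of the extremal dyon.

For $a<1$, combining this with (\ref{cubic}) gives an explicit algebraic bound. A simpler one, $M\ge(|Q|+|P|)/\sqrt2$, follows by using (\ref{ab1}) with $x_0$ replaced by zero.

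\subsection{The case $a\ge1$}

For $a>1$ the inequality (\ref{attract}) fails, and we choose instead
\be
(\alpha,\beta)=\frac1{\sqrt{1+a^2}}\times\begin{cases}(e^{a\phi},\ e^{-\phi/a})\,,&\phi\le0\,,\\ (e^{\phi/a},\ e^{-a\phi})\,,&\phi\ge0\,.\end{cases}\label{ab2}
\ee
On each half-line $\alpha\beta+\alpha'\beta'=0$, so there is no cross term in (\ref{key}). For $\phi<0$ its left-hand side is
\be
e^{2a\phi}\xi^2+a^{-2}e^{-2\phi/a}\eta^2\le e^{2a\phi}\xi^2+e^{-2a\phi}\eta^2\,,
\ee
and the case $\phi>0$ is symmetrical.

The functions (\ref{ab2}) are continuous but have a corner at $\phi=0$. We remove it by convolving with a smooth non-negative kernel of unit integral, supported in $[-\epsilon,\epsilon]$, and multiplying by $e^{-a\epsilon}$. The left-hand side of (\ref{key}) is convex in $(\alpha,\beta,\alpha',\beta')$, while the right-hand side changes by at most a factor $e^{2a\epsilon}$ when $\phi$ is shifted by at most $\epsilon$. The smoothed functions therefore still satisfy (\ref{key}). Letting $\epsilon\to0$ in (\ref{family}) gives
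\be
M\ge\frac{|Q|+|P|}{\sqrt{1+a^2}}\,.
\ee

The right-hand side is the sum of the extremal masses of a purely electric and a purely magnetic black hole. In appendix B we construct regular solutions of the constraints, describing two widely separated black holes, whose mass is arbitrarily close to this value. This completes the proof of (II).

\section{Entropy super-additivity}

\subsection{Non-extremal dyons}

We return to static spherical solutions. For $c>0$, equations (\ref{eom}) are the Euler-Lagrange equations of
\be
{\cal I}[Y,\phi]=\frac12\int_0^\infty\Big[\dot Y^2+\dot\phi^2+e^{2Y-2c\tau}\big(Q^2e^{2a\phi}+P^2e^{-2a\phi}\big)\Big]d\tau\,.
\ee
We consider ${\cal I}$ on the Hilbert space of pairs that vanish at $\tau=0$ and have square-integrable derivatives. Such functions are bounded by their norm times $\sqrt\tau$. The factor $e^{-2c\tau}$ therefore makes ${\cal I}$ finite and smooth in all its arguments, including $(c,Q,P)$. Its second variation is bounded below by the squared norm. Hence it has exactly one critical point, a minimum, which depends smoothly on $(c,Q,P)$ by the implicit function theorem.

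At the minimum $\rho$ decays exponentially, and by (\ref{eom}) so do $\dot Y$ and $\dot\phi$. Thus $Y$ and $\phi$ have finite limits. The constraint (\ref{cons}) holds because it is conserved and is satisfied as $\tau\to\infty$. Conversely, a solution with bounded $Y$ and $\phi$ has exponentially decaying derivatives, and so it is a critical point. There is therefore exactly one black hole for each $c>0$, $Q$ and $P$.

Let $I(c,Q,P)$ be the minimum value, and write $D_1=Q\partial_Q$ and $D_2=P\partial_P$. Differentiating ${\cal I}$ with respect to the parameters, and using (\ref{eom}) and (\ref{rh}), we find
\be
m_i\equiv D_iI=\int_0^\infty\rho_i\,d\tau\,,\qquad
\partial_cI=-\int_0^\infty\tau\rho\,d\tau=Y(\infty)=\log\frac{2c}{r_h}\,,\label{dI}
\ee
and also
\be
M=c+m_1+m_2\,,\qquad \dot\phi(0)=-a(m_1-m_2)\,.\label{Mm}
\ee
Rescaling $\tau$ shows that $I$ is homogeneous of degree one, so
\be
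I=M-c+c\log\frac{2c}{r_h}\,.\label{IM}
\ee
Comparing the differential of this with (\ref{dI}) gives the first law,
\be
dM=c\,d\log r_h+\partial_QI\,dQ+\partial_PI\,dP\,.\label{first}
\ee

In appendix A we prove that for $Q,P>0$,
\be
D_ir_h\ge0\,,\qquad \partial_cr_h>0\,,\label{mono}
\ee
and that $M$ and $r_h$ tend to their extremal values as $c\to0$. By (\ref{first}), $M$ increases strictly with $c$, and it is unbounded since $M\ge c$. The case $QP=0$ was covered in section 3.1. Thus there is exactly one black hole for each $M\ge\Mext(Q,P)$, and $S(M,Q,P)$ is well defined and continuous in $M$.

\subsection{The case $a\le1$}

The main step is to show that $I$ is a convex function of $(Q,P)$ at fixed $c$. Take $Q,P>0$ and let $L_{ij}=D_iD_jI$. The functional ${\cal I}$ is jointly convex in $(Y,\phi,\log Q,\log P)$. Its minimum is therefore convex in $(\log Q,\log P)$, and so $L_{11},L_{22}\ge0$.

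We next find the sign of $L_{12}$. The part of a solution beyond a given $\tau$ is, after constant shifts of $U$ and $\phi$, the solution with the same $c$ and with charges $\sqrt{\rho_1(\tau)}$ and $\sqrt{\rho_2(\tau)}$. These running charges tend to zero as $\tau\to\infty$. By (\ref{Mm}), any function of them evolves according to
\be
\frac d{d\tau}=-M(D_1+D_2)-a^2(m_1-m_2)(D_1-D_2)\,.\label{run}
\ee
At $\tau=0$ the constraint (\ref{cons}) is the identity
\be
(c+m_1+m_2)^2+a^2(m_1-m_2)^2=c^2+Q^2+P^2\,.
\ee
We act on it with $\frac12D_1D_2$, which annihilates the right-hand side. The third derivatives of $I$ appear in the combination (\ref{run}), and we obtain
\be
\frac{dL_{12}}{d\tau}=(1+a^2)(L_{11}+L_{22})\,L_{12}+(1-a^2)\big(L_{11}L_{22}+L_{12}^2\big)\,.
\ee
For $a\le1$, a positive value of $L_{12}$ could never decrease along the flow. But $L_{12}=QP\,\partial_Q\partial_PI$ tends to zero with the charges, since $I$ is smooth. Hence $L_{12}\le0$.

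Now consider the matrix
\be
\begin{pmatrix}Q^2\,\partial_Q^2I&L_{12}\\ L_{12}&P^2\,\partial_P^2I\end{pmatrix}.
\ee
The functions $\partial_QI$ and $\partial_PI$ are homogeneous of degree zero. By (\ref{dI}) and (\ref{mono}), the sum of the entries in row $i$ is therefore
\be
-c\,D_i\partial_cI=c\,D_i\log r_h\ge0\,.
\ee
Each diagonal entry is thus at least $|L_{12}|$, and the matrix is positive semi-definite. So the Hessian of $I$ in $(Q,P)$ is positive semi-definite for $Q,P>0$. Since $I$ is smooth and even in each charge, it is convex on the whole plane.

To pass from fixed $c$ to fixed entropy, write $q=(Q,P)$ and define, for $r>0$,
\be
{\cal M}(r,q)=\sup_{c>0}\Big[I(c,q)+c+c\log\frac r{2c}\Big]
=\sup_{c>0}\Big[M(c,q)+c\log\frac r{r_h(c,q)}\Big]\,,\label{leg}
\ee
where we have used (\ref{IM}). As a supremum of convex functions, ${\cal M}$ is convex in $q$. It also obeys ${\cal M}(r,q)=r{\cal M}(1,q/r)$. These two facts give
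\be
{\cal M}(r_1+r_2,q_1+q_2)\le{\cal M}(r_1,q_1)+{\cal M}(r_2,q_2)\,.\label{sub}
\ee
The $c$-derivative of the bracket in (\ref{leg}) is $\log(r/r_h)$, which decreases with $c$. If $r$ is the horizon radius of a non-extremal black hole with charges $q$, the supremum is therefore attained at that black hole, and ${\cal M}(r,q)$ is its mass.

Take two non-extremal black holes with masses $M_i$, charges $q_i$ and horizon radii $r_i$, and let $q=q_1+q_2$. From (\ref{leg}) and (\ref{sub}),
\be
M_1+M_2\ge M(c,q)+c\log\frac{r_1+r_2}{r_h(c,q)}\qquad\hbox{for all }c>0\,.\label{last}
\ee
Letting $c\to0$ shows that $M_1+M_2\ge\Mext(q)$. This inequality is strict, because it would still hold after a small decrease of $M_1$. We can thus choose $c$ with $M(c,q)=M_1+M_2$, and (\ref{last}) becomes
\be
r_h\ge r_1+r_2\,.
\ee
This is (\ref{super}). Extremal black holes are included by continuity in the masses.

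\subsection{The case $a>1$}

When $a>1$ we can choose a non-extremal Reissner-Nordstr\"om dyon with $Q=P$ and
\be
2P^2<r_h^2<(1+a^2)P^2\,.
\ee
It has $m_1=m_2=\frac12(M-c)$, and so $\partial_PI=P/r_h$. Choose $\lambda$ with
\be
\frac1{\sqrt{1+a^2}}<\lambda<\frac P{r_h}\,,
\ee
and split off a magnetic black hole of small charge $\epsilon$ and mass $\lambda\epsilon$. By the first inequality this black hole exists and is non-extremal. By the first law (\ref{first}), the horizon radius of the remaining dyon changes by
\be
\delta\log r_h=\frac\epsilon c\Big(\frac P{r_h}-\lambda\Big)+O(\epsilon^2)>0\,.
\ee
One fragment alone thus has more entropy than the original black hole. Super-additivity fails, with all three horizons regular, and the proof of (III) is complete.

\section{Conclusions}

We have shown that the extremal dyon mass in EMD theory satisfies a Liouvillian relation only at the three couplings for which the solutions are already known. The failure of Rasheed's formula, and of the refinements proposed in \cite{gglp}, is thus unavoidable. This includes the couplings with integer $k\ge3$, although their near-horizon expansions contain no fractional powers.

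The absence of a formula does not prevent sharp inequalities, and the two that we have found change character at $a=1$. For $a\le1$, the static extremal dyon has the least mass among all regular maximal data with its charges, and the horizon radius is super-additive. The input that makes the mass bound work is (\ref{attract}), the same inequality that makes the long-range force attractive. For $a>1$, the infimum of the mass is approached by separating the electric charge from the magnetic charge, and the entropy is not super-additive.

Two limitations should be noted. First, (\ref{newbound}) has been proved for maximal slices, whereas the weaker bound (\ref{oldbound}) needs no such condition. We do not know whether it can be removed. Second, (\ref{super}) concerns static black holes, and we have not examined its extension to rotating ones.

\appendix

\section{Properties of the non-extremal solutions}

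Here $Q,P>0$, and $a>0$ is arbitrary. We use two elementary facts. A bounded convex function on a half-line is non-increasing. The maximum of finitely many $C^2$ functions is convex if each of them has a non-negative second derivative wherever it attains the maximum.

The function $\ell=\frac12\log(\rho_1/\rho_2)$ is bounded and obeys $\ddot\ell=2a^2\rho\tanh\ell$. Hence $\ell^2$ is convex, $|\ell|$ is non-increasing, and $\ell$ does not change sign. Exchanging $Q$ and $P$ if necessary, we may assume that $T\equiv\tanh\ell$ lies in $[0,1)$.

\subsection{Monotonicity of the horizon radius}

Vary the charges at fixed $c$, and write $\frac12\delta\log\rho_1=y+w$ and $\frac12\delta\log\rho_2=y-w$. Linearizing (\ref{eom}) gives
\be
\ddot y=2\rho\,(y+Tw)\,,\qquad \ddot w=2a^2\rho\,(w+Ty)\,.\label{lin}
\ee
The variation $(\delta Y,\delta\phi)$ lies in the Hilbert space of section 6.1, so $y$ and $w$ are bounded and have exponentially decaying derivatives. From (\ref{rh}),
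\be
\delta\log r_h=y(0)-y(\infty)\,.
\ee

By (\ref{lin}), the function $\max(y,-y,w,-w)$ is convex, and hence non-increasing. For the variations generated by $D_1$ and $D_2$ we have $y(0)=|w(0)|=\frac12$. Thus $y(\infty)\le\frac12$, which gives $D_ir_h\ge0$.

For the variation generated by $D_1+D_2$ we have $y(0)=1$ and $w(0)=0$. Since $r_h$ is homogeneous of degree one, $c\,\partial_c\log r_h=y(\infty)$. By (\ref{lin}), the function $\max(0,-y,w)$ is also convex. It is bounded and vanishes at $\tau=0$, so $y\ge0\ge w$ everywhere, and hence $\ddot y\le2\rho y$. If $y(\infty)$ were zero, integrating twice would give
\be
0\le y(\tau)\le\int_\tau^\infty2s\,\rho(s)\,y(s)\,ds\,.
\ee
Gronwall's inequality would then force $y\equiv0$, contradicting $y(0)=1$. Thus $\partial_cr_h>0$.

\subsection{The extremal limit}

Let $c\to0$ at fixed charges. We have $U\le0$ and $|\ell|\le|\ell(0)|$, so $\rho=2QPe^{2U}\cosh\ell$ is uniformly bounded. By (\ref{cons}), so are $\dot U$ and $\dot\phi$. Every sequence therefore has a subsequence that converges in $C^1$ on compact intervals to a solution with $c=0$. In this limit $\rho$ is non-increasing and integrable, so $\rho\to0$ as $\tau\to\infty$. Hence $\dot U$ and $\dot\phi$ tend to zero, as they also do for the extremal solution (\ref{flow}).

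Let $\Delta$ be the difference between the vectors $(U,\phi)$ for these two solutions. The right-hand side of (\ref{eom}) is the gradient of the convex function $\frac12\rho(U,\phi)$, so $\Delta\cdot\ddot\Delta\ge0$ and $|\Delta|$ is convex. It vanishes at $\tau=0$ and grows more slowly than $\tau$, so it vanishes identically. The limit is thus the solution (\ref{flow}), and $M\to\Mext$.

It remains to consider the area radius $r(\tau)=ce^{-U}/\sinh c\tau$. By (\ref{eom}) and (\ref{cons}), $p=-\dot U$ obeys $\dot p\le c^2-p^2$. The function $c\coth c\tau$ satisfies this with equality and is infinite at $\tau=0$, so $p<c\coth c\tau$. Therefore
\be
\frac{d\log r}{d\tau}=p-c\coth c\tau<0\,,\qquad \frac{d^2\log r}{d\tau^2}=e^{2U}\big(r^2-2QP\cosh\ell\big)\,.
\ee
The first derivative is negative and tends to zero, so it cannot be eventually decreasing. This gives $r_h^2\ge2QP$. On the other hand $r_h\le r(\tau)$ for every $\tau$. Letting $c\to0$ and then $\tau\to\infty$, we conclude that $r_h\to\sqrt{2QP}$.

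\section{Initial data for two separated black holes}

Let $Q,P>0$. We construct time-symmetric data $g=\psi^4\delta$ on ${\mathbb R}^3$ with two points removed. Let $s_1$ and $s_2$ be the Euclidean distances to the two points, and let $L$ be their separation. We take ${\cal E}$ and ${\cal B}$ to be $\psi^{-6}$ times the flat Coulomb fields of a charge $Q$ at the first point and a charge $P$ at the second. The only remaining constraint is, in terms of flat derivatives,
\be
-4\nabla^2\psi=|\nabla\phi|^2\psi+\frac{Q^2e^{2a\phi}}{s_1^4\,\psi^3}+\frac{P^2e^{-2a\phi}}{s_2^4\,\psi^3}\,.\label{lich}
\ee

Let $(\psi_1,\phi_1)$ be the Einstein-Rosen bridge of a non-extremal electric black hole with charge $Q$ and mass $M_1$, centred on the first point. Let $(\psi_2,\phi_2)$ be that of a magnetic black hole with charge $P$ and mass $M_2$, centred on the second. Setting $r=s_i(1+c_i/2s_i)^2$ in (\ref{single}) gives
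\be
\psi_i=H_i^{\frac1{2(1+a^2)}}\Big(1+\frac{c_i}{2s_i}\Big)\ge1+\frac{c_i}{2s_i}\,,
\ee
and shows that $\phi_i\to0$ both as $s_i\to0$ and as $s_i\to\infty$. These functions obey
\be
-4\nabla^2\psi_i=|\nabla\phi_i|^2\psi_i+N_i\,,\qquad N_1=\frac{Q^2e^{2a\phi_1}}{s_1^4\,\psi_1^3}\,,\qquad N_2=\frac{P^2e^{-2a\phi_2}}{s_2^4\,\psi_2^3}\,.
\ee

Fix $\epsilon>0$. Choose a smooth function $\chi$ that vanishes near zero, with $|\chi'|\le1$ and $e^{2a|\chi(z)-z|}\le1+\frac12\epsilon$ for all $z$. Set $\phi=\chi(\phi_1)+\chi(\phi_2)$. The two terms are supported in compact shells $A_1$ and $A_2$, which are disjoint for large $L$. Define
\be
\psi_-=1+\sum_i\frac{c_i}{2s_i}\,,\qquad \psi_+=1+(1+\epsilon)\sum_i(\psi_i-1)\,.
\ee
Then $\psi_-\le\psi_+$, and the harmonic function $\psi_-$ is a subsolution of (\ref{lich}).

To see that $\psi_+$ is a supersolution for large $L$, note that $\psi_+\ge\psi_i$. Outside $A_2$ the electric term in (\ref{lich}) is therefore at most $(1+\frac12\epsilon)N_1$, and outside $A_1$ the magnetic term is at most $(1+\frac12\epsilon)N_2$. On $A_1$ the magnetic term is $O(L^{-4})$, which is less than $\frac12\epsilon N_1$ for large $L$. On $A_1$ we also have
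\be
\psi_+=(1+\epsilon)\psi_1-\epsilon+O(L^{-1})\le(1+\epsilon)\psi_1\,,\qquad |\nabla\phi|\le|\nabla\phi_1|\,.
\ee
The corresponding statements hold on $A_2$. At every point, the right-hand side of (\ref{lich}) evaluated on $\psi_+$ is thus at most
\be
(1+\epsilon)\sum_i\big(|\nabla\phi_i|^2\psi_i+N_i\big)=-4\nabla^2\psi_+\,.
\ee

The method of sub- and supersolutions, applied on an exhaustion by compact domains, now gives a smooth solution of (\ref{lich}) with $\psi_-\le\psi\le\psi_+$. The lower bound makes the metric complete. The dilaton has compact support and the source in (\ref{lich}) falls off as the fourth power of the distance, so the data are asymptotically flat and regular. The upper bound gives
\be
M\le(1+\epsilon)(M_1+M_2)\,.
\ee
Taking $\epsilon$, $c_1$ and $c_2$ small brings this arbitrarily close to $(Q+P)/\sqrt{1+a^2}$.

\begin{thebibliography}{99}

\bibitem{gibmae} G.W. Gibbons and K. Maeda, {\it Black holes and membranes in higher-dimensional theories with dilaton fields}, Nucl. Phys. B298 (1988) 741.

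\bibitem{gibwil} G.W. Gibbons and D.L. Wiltshire, {\it Black holes in Kaluza-Klein theory}, Annals Phys. 167 (1986) 201.

\bibitem{rasheed} D. Rasheed, {\it The rotating dyonic black holes of Kaluza-Klein theory}, Nucl. Phys. B454 (1995) 379.

\bibitem{gglp} W.-J. Geng, B. Giant, H. L\"u and C.N. Pope, {\it Mass of dyonic black holes and entropy super-additivity}, arXiv:1811.01981.

\bibitem{ccps} S. Cremonini, M. Cveti\v c, C.N. Pope and A. Saha, {\it Mass and force relations for Einstein-Maxwell-dilaton black holes}, Phys. Rev. D107 (2023) 126023, arXiv:2304.04791.

\bibitem{ccps2} S. Cremonini, M. Cveti\v c, C.N. Pope and A. Saha, {\it Mass and force relations for extremal E2MD black holes}, arXiv:2608.05280.

\bibitem{zhou} Y. Zhou, {\it Attraction and repulsion along extremal Einstein--two-Maxwell--dilaton branches}, arXiv:2609.14603.

\bibitem{cerdal} A. Ceresole and G. Dall'Agata, {\it Flow equations for non-BPS extremal black holes}, JHEP 03 (2007) 110.

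\bibitem{hhrr} D. Harlow, B. Heidenreich, M. Reece and T. Rudelius, {\it Weak gravity conjecture}, Rev. Mod. Phys. 95 (2023) 035003.

\bibitem{gkltt} G.W. Gibbons, D. Kastor, L.A.J. London, P.K. Townsend and J. Traschen, {\it Supersymmetric self-gravitating solitons}, Nucl. Phys. B416 (1994) 850.

\bibitem{nozawa} M. Nozawa, {\it On the Bogomol'nyi bound in Einstein-Maxwell-dilaton gravity}, arXiv:1011.0261.

\bibitem{klopv} R. Kallosh, A. Linde, T. Ort\'\i n, A. Peet and A. Van Proeyen, {\it Supersymmetry as a cosmic censor}, Phys. Rev. D46 (1992) 5278.

\bibitem{cglp} M. Cveti\v c, G.W. Gibbons, H. L\"u and C.N. Pope, {\it Killing horizons: negative temperatures and entropy super-additivity}, arXiv:1806.11134.

\bibitem{lyl} G.-Y. Lu, M.-N. Yang and H. L\"u, {\it Black hole mass/charge relation and weak no-hair theorem conjecture}, arXiv:2508.14158.

\bibitem{yll} M.-N. Yang, G.-Y. Lu and H. L\"u, {\it Black hole thermodynamics without black hole solutions}, arXiv:2512.09930.

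\bibitem{fgk} S. Ferrara, G.W. Gibbons and R. Kallosh, {\it Black holes and critical points in moduli space}, Nucl. Phys. B500 (1997) 75.

\bibitem{gibhul} G.W. Gibbons and C.M. Hull, {\it A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B109 (1982) 190.

\bibitem{mns} J. Moulin Ollagnier, A. Nowicki and J.-M. Strelcyn, {\it On the non-existence of constants of derivations: the proof of a theorem of Jouanolou and its development}, Bull. Sci. Math. 119 (1995) 195.

\bibitem{ilyak} Yu. Ilyashenko and S. Yakovenko, {\it Lectures on analytic differential equations}, American Mathematical Society (2008).

\bibitem{singer} M.F. Singer, {\it Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992) 673.

\bibitem{christopher} C. Christopher, {\it Liouvillian first integrals of second order polynomial differential equations}, Electron. J. Differential Equations 1999, No. 49.

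\bibitem{ghhp} G.W. Gibbons, S.W. Hawking, G.T. Horowitz and M.J. Perry, {\it Positive mass theorems for black holes}, Commun. Math. Phys. 88 (1983) 295.

\bibitem{crt} P.T. Chru\'sciel, H.S. Reall and P. Tod, {\it On Israel-Wilson-Perj\'es black holes}, gr-qc/0512116.

\bibitem{boucher} W. Boucher, {\it Positive energy without supersymmetry}, Nucl. Phys. B242 (1984) 282; P.K. Townsend, {\it Positive energy and the scalar potential in higher dimensional (super)gravity theories}, Phys. Lett. B148 (1984) 55.

\end{thebibliography}

\end{document}
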